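\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sm}{\setminus}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tuple}[1]{\langle #1 \rangle}

\title{\sc Cohen-Macaulay Facet Ideals and Short Special Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} Faridi proved that the facet ideal of a simplicial
tree is Cohen-Macaulay if and only if it is unmixed. We prove the same
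for every simplicial complex with no special cycles of length $3$, $4$
or $7$, and show that none of these lengths can be dropped. More
generally, we give field-independent combinatorial criteria for
Cohen-Macaulayness when there are no special cycles of length $3$ or
$4$, and when there are none of length $3$ or $5$. The second criterion
covers all balanced hypergraphs.
\end{abstract}

\section{Introduction}

A Cohen-Macaulay ideal is unmixed, and our aim is to find out how far
the converse holds for square-free monomial ideals. Extending
Villarreal's theorem on graph-trees~\cite{Vi}, Faridi~\cite{Fa} showed
that three conditions on a simplicial tree are equivalent: it is
unmixed, it is \emph{grafted}, and its facet ideal has a Cohen-Macaulay
quotient. Simplicial forests are exactly the complexes with no
\emph{special cycles} of length at least three~\cite{HHTZ}, so one may
ask which cycles really have to be excluded.

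The closest earlier result in arbitrary dimension is due to Morey, Reyes
and Villarreal~\cite{MRV}. They exclude only the lengths $3$ and $4$,
but they also assume the K\"onig property, that is, that there are as
many pairwise disjoint facets as the height of the ideal. Under the
K\"onig property there are also numerical and homological tests for
Cohen-Macaulayness~\cite{HHM,FGM}. More is known for graphs. The
Cohen-Macaulay graphs of girth at least five were determined
in~\cite{BC,HMT}, using the classification of the unmixed ones
in~\cite{FHN}. The bipartite ones were determined by Herzog and
Hibi~\cite{HH}, and those without $3$- and $5$-cycles by Castrill\'on,
Cruz and Reyes~\cite{CCR}.

Here we assume neither the K\"onig property nor a bound on the dimension.
We show that a complex with no special cycles of length $3$ or $4$ is
Cohen-Macaulay if and only if it is unmixed and does not localize to a
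heptagon (Theorem~\ref{heptagon}). A complex with no special cycles of
length $3$ or $5$ is Cohen-Macaulay if and only if it is \emph{weakly
grafted}, which is a condition on pairs of facets
(Corollary~\ref{balanced}). These results answer the question above
completely (Theorem~\ref{optimal}). The lengths that must be excluded
are exactly $3,4,7$ for unmixed complexes to be Cohen-Macaulay, and
exactly $3,4,5$ for Cohen-Macaulay complexes to be grafted.

Sections~\ref{notation} and~\ref{basic} contain the definitions and the
elementary consequences of excluding short cycles. In
Section~\ref{homology} we compute the homology of the non-face complex
from the facets through a single vertex. Section~\ref{forks} studies the
configuration that can obstruct the vanishing of this homology, and
Section~\ref{unmixed} deduces the first criterion. We then prove a
K\"onig theorem for Cohen-Macaulay complexes in Section~\ref{konig}, use
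it in Section~\ref{weak} to obtain the second criterion, and show in
Section~\ref{sharp} that our lists of lengths are optimal.

\section{Definitions and notation}\label{notation}

Fix a field $k$ and a finite set $V$ of vertices, and let $R=k[V]$. A
simplicial complex $\D=\tuple{F_1,\ldots,F_q}$ is given by its
\emph{facets} $F_i$, which are pairwise incomparable nonempty subsets of
$V$. We allow vertices that lie in no facet. The \emph{facet ideal}
$\F(\D)\subseteq R$ is generated by the monomials $\prod_{v\in F_i}v$,
and $\D$ is called \emph{Cohen-Macaulay} if $R/\F(\D)$ is. We abbreviate
$\sigma\cup\{v\}$ and $\sigma\sm\{v\}$ to $\sigma+v$ and $\sigma-v$.
Homology has coefficients in $k$.

\begin{definition}[stable set, basis, unmixed]
A subset of $V$ is \emph{stable} if it contains no facet. The stable
sets form the \emph{non-face complex} $\G(\D)$, whose Stanley-Reisner
ideal is $\F(\D)$. We call a maximal stable set a \emph{basis}; the word
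``facet'' is never used for $\G(\D)$. The complements of the bases are
the minimal vertex covers of $\D$.

The complex $\D$ is \emph{unmixed} if all bases have the same size,
which we always denote by $d$. In this case a stable set of size $d-1$
is a \emph{ridge}, and two distinct bases that contain a common ridge
are \emph{adjacent}.
\end{definition}

\begin{definition}[localization]
For a stable set $\sigma$, the \emph{localization} $\D/\sigma$ is the
complex on $V\sm\sigma$ whose facets are the minimal sets among the
$F_i\sm\sigma$. It describes $\F(\D)$ localized at the prime generated
by $V\sm\sigma$, and $\G(\D/\sigma)$ is the link of $\sigma$ in
$\G(\D)$. We say that $\D$ \emph{localizes to an $n$-gon} if, for some
stable $\sigma$ (possibly empty), the facets of $\D/\sigma$ with more
than one vertex form the cycle graph on $n$ vertices.
\end{definition}

\begin{definition}[special cycle, $L$-free]
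A \emph{special cycle} of length $n\geq3$, or a special $n$-cycle,
consists of distinct vertices $v_1,\ldots,v_n$ and facets
$G_1,\ldots,G_n$ such that
$$G_i\cap\{v_1,\ldots,v_n\}=\{v_i,v_{i+1}\},$$
with indices taken modulo $n$. For a set $L$ of integers, $\D$ is
\emph{$L$-free} if it has no special cycle whose length is in $L$. We
write $3$-free for $\{3\}$-free.
\end{definition}

In a graph the special cycles are the usual cycles. A special cycle of
$\D/\sigma$ lifts to one of $\D$ on the same vertices. So localizations
of an $L$-free complex are $L$-free, and an $\{n\}$-free complex does
not localize to an $n$-gon.

\begin{discussion}\label{reisner}
Both unmixedness and Cohen-Macaulayness pass to localizations. Call $\D$
\emph{locally Cohen-Macaulay} if it is unmixed and $\D/\sigma$ is
Cohen-Macaulay for every nonempty stable $\sigma$. We use two standard
facts.
\begin{enumerate}
\item[(a)] By Reisner's criterion (\cite{BH}, Corollary~5.3.9), $\D$ is
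Cohen-Macaulay if and only if it is locally Cohen-Macaulay and
$\tH_i(\G(\D))=0$ for $i<d-1$.
\item[(b)] If $\D/\sigma$ is Cohen-Macaulay, then any two bases
containing $\sigma$ are joined by a chain of adjacent bases containing
$\sigma$ (\cite{Bj}, Section~11).
\end{enumerate}
\end{discussion}

\section{Basic properties of complexes without short cycles}\label{basic}

The arguments in our first lemma appear in the proof of Theorem~2.12
of~\cite{MRV}.

\begin{lemma}\label{short}
Let $\D$ be $3$-free. Let $F,E,E'$ be facets, and let $s,t\in F$ satisfy
$t\in E\sm E'$ and $s\in E'\sm E$.
\begin{enumerate}
\item[(a)] We have $E\cap E'\subseteq F$.
\item[(b)] If $\D$ is $\{3,4\}$-free and $G$ is a facet that avoids $s$
and $t$ and meets $E\sm F$, then $G\cap E'\subseteq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $z\in(E\cap E')\sm F$ would give a special cycle on $s,t,z$
with facets $F,E,E'$. For (b), let $u\in(G\cap E)\sm F$ and suppose that
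$z\in(G\cap E')\sm F$. By (a), $u\notin E'$ and $z\notin E$. So
$s,t,u,z$ is a special cycle with facets $F,E,G,E'$.
\end{proof}

For a vertex $y$, let $N(y)$ be the union of the sets $F-y$ over all
facets $F$ containing $y$.

\begin{lemma}\label{neighbors}
Let $\D$ be $3$-free. Then $N(y)$ is stable for every vertex $y$. If
$\D$ is unmixed, then every ridge lies in at most two bases.
\end{lemma}

\begin{proof}
Suppose that $H\subseteq N(y)$ is a facet. Choose a facet $F\ni y$ with
$F\cap H$ maximal, a vertex $s\in H\sm F$, and a facet $F'$ containing
$y$ and $s$. By maximality there is a vertex $t\in(F\cap H)\sm F'$. Then
$y,t,s$ is a special cycle with facets $F,H,F'$, a contradiction.

If a ridge $\rho$ lay in three bases $\rho+a$, $\rho+b$, $\rho+c$, then
$\{a,b\}$, $\{b,c\}$ and $\{a,c\}$ would be facets of $\D/\rho$.
\end{proof}

\begin{definition}[boundary set, interior set, rigid vertex]
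Let $\D$ be unmixed and $3$-free. A ridge that lies in only one basis is
a \emph{boundary ridge}, and the subsets of boundary ridges are the
\emph{boundary sets}. The remaining stable sets are \emph{interior}. A
vertex $t$ of a basis $S$ is \emph{rigid} in $S$ if $S-t$ is a boundary
ridge, that is, if $S-t+u$ contains a facet for every $u\notin S$.
\end{definition}

A stable set that contains an interior set is interior. A set
$\tau\subseteq V\sm\sigma$ is a boundary set of $\D/\sigma$ exactly when
$\sigma\cup\tau$ is a boundary set of $\D$.

\section{Computing homology at one vertex}\label{homology}

Barmak~\cite{Ba} used the stability of $N(y)$ to study the non-face
complex of a triangle-free graph. We use it in a similar way. For a
family $\B$ of facets containing $y$, put
$$N_\B=\bigcup_{F\in\B}(F-y).$$
Let $Q_y$ be the abstract simplicial complex consisting of the empty
family and all nonempty families $\B$ for which $N_\B$ is a boundary
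set.

\begin{proposition}\label{duality}
Let $\D$ be $3$-free and locally Cohen-Macaulay, and let $\G=\G(\D)$.
\begin{enumerate}
\item[(a)] If $y$ lies in a facet and $\{y\}$ is stable, then for all
$p\geq0$
$$\tH_{d-1-p}(\G)\cong\tH^{p-1}(Q_y).$$
\item[(b)] Suppose that $\D$ is Cohen-Macaulay. If it has a boundary
ridge, then $\tH_{d-1}(\G)=0$. Otherwise $\tH_{d-1}(\G)$ is spanned by
one cycle, in which every basis has a nonzero coefficient.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both parts by induction on $d$. The case $d=0$, where
$\G=\{\emptyset\}$, is trivial.

(a) For a stable set $\sigma$, let $C^\sigma$ be the quotient of the
chain complex of $\G$ spanned by the faces that contain $\sigma$. Up to
a shift by $|\sigma|$, it is the reduced chain complex of
$\G(\D/\sigma)$. So for $\sigma\neq\emptyset$ its homology is
concentrated in degree $d-1$. By (b) for $\D/\sigma$, this homology is
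$k$ if $\sigma$ is interior and $0$ otherwise. Moreover, if
$\sigma\subseteq\sigma'$ are nonempty interior sets, the projection
$C^\sigma\to C^{\sigma'}$ is an isomorphism on homology, because the
generating cycle involves every basis containing $\sigma$.

Let $Y$ be the complex of all $\tau$ such that $\tau+y$ is stable. It is
a cone, so $\tH_*(\G)=H_*(\G,Y)$. A face of $\G$ lies outside $Y$
exactly when it contains $F-y$ for some facet $F\ni y$. For nonempty
$\B$ the set $N_\B$ is nonempty, and it is stable by
Lemma~\ref{neighbors}. The projections, with the usual alternating
signs, give a sequence of chain complexes
$$0\to C(\G,Y)\to D^0\to D^1\to\cdots,\qquad
D^p=\bigoplus_{|\B|=p+1}C^{N_\B}.$$
It is exact, since the part spanned by a face $\tau\notin Y$ is the
augmented cochain complex of the nonempty simplex
$\{F\ni y: F-y\subseteq\tau\}$.

Each $D^p$ has homology only in degree $d-1$. Hence $H_{d-1-p}(\G,Y)$ is
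the $p$-th cohomology of the complex $H_{d-1}(D^\bullet)$. Identify each
nonzero $H_{d-1}(C^{N_\B})$ with $H_{d-1}(C^{N(y)})$ by projection. Then
$H_{d-1}(D^\bullet)$ becomes the cochain complex of the pair
$(\Sigma,Q_y)$, where $\Sigma$ is the simplex on the set of all facets
containing $y$. Its $p$-th cohomology is $\tH^{p-1}(Q_y)$.

(b) In a cycle of degree $d-1$, adjacent bases have the same coefficient
up to sign, and a basis containing a boundary ridge has coefficient $0$.
By Discussion~\ref{reisner}(b), it only remains to find a nonzero cycle
when there is no boundary ridge. Take a vertex $y$ of a basis $S$. The
second basis containing $S-y$ avoids $y$, so $y$ lies in a facet. As
$Q_y=\{\emptyset\}$, part (a) with $p=0$ gives $\tH_{d-1}(\G)\cong k$.
\end{proof}

For graphs with no boundary ridge, compare the description of
triangle-free Gorenstein graphs by Hoang and Trung~\cite{HT}.

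\section{The structure of a fork}\label{forks}

\emph{Throughout this section $\D$ is $\{3,4\}$-free and locally
Cohen-Macaulay.} We first examine how adding one vertex can turn a
boundary set into an interior set.

\begin{lemma}\label{interior}
Let $\sigma$ be a nonempty boundary set.
\begin{enumerate}
\item[(a)] If $\sigma+t$ is interior, then $t$ is rigid in some basis
containing $\sigma+t$.
\item[(b)] Let $F$ be a facet and
$F^\circ=\{w\in F\sm\sigma:\sigma+w\mbox{ is stable}\}$. If $t,u\in
F^\circ$ are distinct and $\sigma+t$ and $\sigma+u$ are interior, then
$(\sigma\cup F^\circ)-t$ and $(\sigma\cup F^\circ)-u$ are not both
stable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $Z=\{t\}$ and $\sigma_1=\sigma$. For (b), suppose that both
sets are stable, put $Z=\{t,u\}$, and let $\sigma_1$ be a maximal
boundary set with $\sigma\subseteq\sigma_1\subseteq\sigma\cup F^\circ$.
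In both cases $\sigma_1\cap Z=\emptyset$, and $\sigma_1+z$ is stable for
all $z\in Z$.

Choose $\tau\supseteq\sigma_1$ maximal among the boundary sets such that
$\tau+z$ is stable for all $z\in Z$. Let
$$P=\{w\notin\tau:\tau+w\mbox{ is a boundary set}\}.$$
Neither $\tau$ nor $P$ meets $Z$. In case (b), the choice of $\sigma_1$
also gives $P\cap F=\emptyset$. By the maximality of $\tau$, for each
$w\in P$ there is a vertex $z_w\in Z$ such that $\{w,z_w\}$ is a facet
of $\D/\tau$.

The set $\tau\cup P$ is stable. Otherwise $\D/\tau$ has a facet
$H\subseteq P$, which contains two distinct vertices $w,w'$. If
$z_w=z_{w'}$, then $z_w,w,w'$ is a special $3$-cycle. If not, we are in
case (b), and $z_w,w,w',z_{w'}$ is a special $4$-cycle of $\D$, closed
by $F$.

Suppose that $P\neq\emptyset$, and extend $\tau\cup P$ to a basis $S$.
All boundary ridges containing $\tau$ lie in $S$. In $\G(\D/\tau)$, with
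coefficients modulo $2$, the boundary of the sum of all bases is the sum
of all boundary ridges. This is a nonzero cycle supported on the
boundary of the simplex $S\sm\tau$, so it is that whole boundary. Thus
$S$ is adjacent to no basis containing $\tau$. By
Discussion~\ref{reisner}(b) it is the only basis containing $\tau$, so
it contains $Z$ as well as $P$. This is impossible, since $\tau+w+z_w$
is not stable for $w\in P$.

Hence $P=\emptyset$, which means that $\tau$ is a boundary ridge. For
each $z\in Z$ the set $\tau+z$ is then a basis. This proves (a) and
gives a contradiction in case (b).
\end{proof}

\begin{definition}[fork]
A \emph{fork} $(y,F,F',t,t',\beta)$ consists of facets $F,F'$, vertices
$y\in F\cap F'$, $t\in F\sm F'$, $t'\in F'\sm F$, and a set
$\beta\subseteq V\sm\{y,t,t'\}$, such that
\begin{enumerate}
\item[(i)] $(F\cup F')\sm\{t,t'\}$ is stable and contained in $\beta+y$;
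\item[(ii)] $\beta+t$ and $\beta+t'$ are boundary sets, while
$\beta+t+t'$ is interior.
\end{enumerate}
\end{definition}

\begin{example}
In a heptagon, two consecutive edges $\{y,t\}$ and $\{y,t'\}$ form a
fork with $\beta=\emptyset$. We will see that every complex with a fork
localizes to this one.
\end{example}

\begin{lemma}\label{notboth}
Given a fork, there is no basis containing $\beta+t+t'$ in which $t$ and
$t'$ are both rigid.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a basis. It contains $(F\cup F')-y$, so
$y\notin S$. For each facet $E$ with $t\in E$ and $y\notin E$, choose
$u_E\in E\sm S$; then $u_E\notin F$. Since $t$ is rigid, there is a
facet $G_E$ with
$$u_E\in G_E\subseteq S-t+u_E.$$
Lemma~\ref{short}(b), with $s=y$, gives
\begin{equation}\label{inF}
G_E\cap H\subseteq F\quad\mbox{for every facet $H$ with $y\in H$ and
$t\notin H$.}
\end{equation}
Taking $H=F'$ shows that $t'\notin G_E$. Make the corresponding choices
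for the facets that contain $t'$ and avoid $y$. Let $X$ be the union of
$(F\cup F')\sm\{t,t'\}$ and all the sets $G_E-u_E$, from both sides.
Then $X\subseteq S-t-t'+y$.

A facet $H\subseteq X$ would contain $y$ and avoid $t$ and $t'$.
By~(\ref{inF}) and its counterpart for $t'$, it would lie in the stable
set $(F\cup F')\sm\{t,t'\}$. So $X$ is stable. Extend it to a basis
$S^*$, which contains $y$ and avoids $t$, $t'$ and all the $u_E$.

A facet inside $S^*-y+t$ would be one of the facets $E$ above, and would
contain $u_E$. So $S^*-y+t$ is stable, and likewise $S^*-y+t'$. The
ridge $S^*-y$ now lies in three bases, contrary to
Lemma~\ref{neighbors}.
\end{proof}

We call two vertices \emph{neighbors} in a complex if they form a facet
of size two.

\begin{lemma}\label{paths}
Let $(y,F,F',t,t',\beta)$ be a fork in which $\beta$ is maximal, the
other data being fixed. Then $m=d-|\beta|-2$ is positive, and there are
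$4m$ distinct vertices $u_i,a_i,b_i,u_i'$ $(1\leq i\leq m)$, different
from $y,t,t'$, with the following properties in $\D/\beta$.
\begin{enumerate}
\item[(i)] Consecutive vertices of $t,u_i,a_i,b_i,u_i',t'$ are
neighbors.
\item[(ii)] Apart from possibly $y$, the only neighbors of $t$ are the
$u_i$, the only neighbors of $t'$ are the $u_i'$, and every $v$ with
$\{v\}$ stable occurs in~(i).
\item[(iii)] Adding one vertex from each pair $\{a_i,b_i\}$ to
$\{t,t'\}$ gives a basis.
\item[(iv)] The sets $\{t',a_i\}$ and $\{t,b_i\}$ are boundary sets,
while $\{t,a_i\}$ and $\{t',b_i\}$ are interior.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi=\beta+t+t'$ and $U=\{v\notin\pi:\pi+v\mbox{ is stable}\}$. Let
\begin{align*}
A&=\{v\in U:\beta+t'+v\mbox{ is a boundary set}\},\\
B&=\{v\in U:\beta+t+v\mbox{ is a boundary set}\}.
\end{align*}
By the maximality of $\beta$, we have $A\cap B=\emptyset$. By
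Lemma~\ref{interior}(a) there are $\rho,\rho'\subseteq U$ such that $t$
is rigid in the basis $\pi\cup\rho$ and $t'$ is rigid in the basis
$\pi\cup\rho'$. Then $\rho\subseteq A$ and $\rho'\subseteq B$. Both sets
have $m$ elements, and $m\geq1$ by Lemma~\ref{notboth}.

\medskip
\noindent\emph{Step 1. Each facet $H\subseteq U$ of $\D/\pi$ has the
form $\{a,b\}$ with $a\in A$ and $b\in B$, and is a facet of
$\D/\beta$.}

Write $H=G\sm\pi$ with $G$ a facet of $\D$. We apply
Lemma~\ref{interior}(b) to $G$ and $\sigma=\beta+t'$, so that $G^\circ$
is $H$ or $H+t$. Since $\pi\cup(H-h)$ is stable for every $h\in H$, at
most one vertex of $H$ lies outside $A$. By symmetry at most one lies
outside $B$. As $|H|\geq2$, we get $H=\{a,b\}$ with $a\in A$ and $b\in
B$.

The set $\beta+t'+a+b$ is not stable. This is clear if $t\notin G$, and
otherwise it follows from Lemma~\ref{interior}(b) applied to the pair
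$t,b$. By symmetry $\beta+t+a+b$ is not stable. If $\beta+a+b$ were
stable, the facets inside these two sets would contain $\{t',a\}$ and
$\{t,a\}$ respectively. With $F$ and $F'$ they would form a special
cycle on $y,t,a,t'$. So $\{a,b\}$ is a facet of $\D/\beta$.

\medskip
\noindent\emph{Step 2. The vertices $a_i$ and $b_i$.}

By Step~1, $\pi\cup A$ and $\pi\cup B$ are stable, so $A=\rho$ and
$B=\rho'$. Each vertex of $U\sm A$ has a neighbor in $A$ in $\D/\pi$, so
$U=A\cup B$. Let $a\in A$. Since $\pi$ is interior, the ridge
$(\pi\cup A)-a$ lies in a second basis. The new vertex of that basis is
an element of $B$ whose only neighbor in $A$ is $a$. As $|A|=|B|=m$,
every element of $B$ arises in this way. So the facets of $\D/\pi$
inside $U$ are $m$ disjoint pairs $\{a_i,b_i\}$, with $a_i\in A$ and
$b_i\in B$. This proves (iii) and (iv).

\medskip
\noindent\emph{Step 3. The vertices $u_i$ and $u_i'$.}

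Let $P$ and $P'$ be the sets of neighbors, other than $y$, of $t$ and
$t'$ in $\D/\beta$. They are disjoint from $\pi\cup U$ and from $F\cup
F'$. For $u\in P$, apply Lemma~\ref{short}(b) with $s=y$, $E'=F'$ and a
facet $E$ such that $E\sm\beta=\{t,u\}$. It shows that
\begin{equation}\label{avoid}
\mbox{a facet of $\D$ that contains $u$ and avoids $y,t$ also avoids
$t'$.}
\end{equation}
In particular $P\cap P'=\emptyset$. A facet containing $t$ and $t'$ must
contain $y$, since $\D$ is $3$-free. Hence every $v\notin\pi+y$ with
$\beta+v$ stable lies in $U\cup P\cup P'$.

Let $u\in P$. Since $t$ is rigid in $\pi\cup A$, there is a facet $G$
with $u\in G\subseteq(\beta\cup A)+t'+u$. By~(\ref{avoid}) it avoids
$t'$, and so it meets $A$. Apply Lemma~\ref{interior}(b) to $G$ and
$\sigma=\beta+t$. Here $G^\circ=G\cap A$ and $\sigma\cup G^\circ$ is
stable, so $G\cap A$ is a single vertex $\varphi(u)$. This vertex is a
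neighbor of $u$ in $\D/\beta$.

The map $\varphi:P\to A$ is injective, since two vertices with the same
image would lie on a special $4$-cycle through $t$. To see that it is
surjective, consider the basis $S=(\pi\cup A)-a_i+b_i$. By (iv), $t$ is
not rigid in $S$, so $S-t+v$ is stable for some $v\notin S$. Since
$S-t$ contains $\beta+t'$, we have $v\neq y$ and $v\notin P'$. By
Step~1, $v\notin U$. So $v\in P$ and $\varphi(v)\notin S$, that is,
$\varphi(v)=a_i$.

Put $u_i=\varphi^{-1}(a_i)$, and define $u_i'$ symmetrically. Then (i)
and (ii) hold.
\end{proof}

\begin{proposition}[Forks come from heptagons]\label{fork-heptagon}
If $\D$ has a fork, then it localizes to a heptagon.
\end{proposition}

\begin{proof}
Replace $\D$ by a localization that has a fork and has $d$ as small as
possible. Take any fork, enlarge $\beta$ until it is maximal, and apply
Lemma~\ref{paths}. By parts (i) and (iv),
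\begin{equation}\label{newfork}
(u_i,\{u_i,t\},\{u_i,a_i\},t,a_i,\emptyset)
\end{equation}
is a fork of $\D/\beta$. The minimality of $d$ forces $\beta=\emptyset$.
Thus in every fork of $\D$ the set $\beta$ is empty and maximal, the two
facets are $\{y,t\}$ and $\{y,t'\}$, and each of $t,t'$ has exactly
$m+1=d-1$ neighbors.

Applied to the fork~(\ref{newfork}), this says that $a_i$ has $m+1$
neighbors. By Lemma~\ref{paths}(iii), none of them is $t$, $t'$, some
$a_j$, or some $b_j$ with $j\neq i$. Neither $y$ nor any $u_j$ with
$j\neq i$ is a neighbor of $a_i$, as it would lie on a $4$-cycle with
$t,u_i,a_i$. Nor is $u_i'$, as it would lie on a $3$-cycle with
$a_i,b_i$. Exactly $m+1$ candidates remain: $u_i$, $b_i$, and the $u_j'$
with $j\neq i$. So they are all neighbors of $a_i$. By symmetry, $u_j$
is a neighbor of $b_i$ for $j\neq i$.

If $m\geq2$, then $u_1,a_1,u_2',b_2$ is a special $4$-cycle. So $m=1$,
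and every facet with more than one vertex lies in the vertex set of the
heptagon
$$y,\ t,\ u_1,\ a_1,\ b_1,\ u_1',\ t'.$$
If such a facet is not an edge of the heptagon, it contains two vertices
at distance $2$ or $3$ and none of the vertices between them. It then
lies on a special $3$- or $4$-cycle, which is impossible.
\end{proof}

\section{When unmixed complexes are Cohen-Macaulay}\label{unmixed}

\begin{lemma}\label{acyclic}
Let $\D$ be $\{3,4\}$-free and locally Cohen-Macaulay, with no fork. If
$y$ lies in a facet and $\{y\}$ is stable, then $Q_y$ is either
$\{\emptyset\}$ or acyclic.
\end{lemma}

\begin{proof}
For $\tau,W\subseteq N(y)$, let $Q(\tau,W)$ consist of the empty family
and all nonempty families $\B$ of facets containing $y$ such that
$N_\B\subseteq W$ and $\tau\cup N_\B$ is a boundary set. Thus
$Q_y=Q(\emptyset,N(y))$. We show by induction on $|W\sm\tau|$ that
$Q=Q(\tau,W)$ is acyclic if it is not $\{\emptyset\}$.

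Call a facet $F$ \emph{admissible} if $\{F\}\in Q$. In that case
$\bar F=\tau\cup(F-y)$ is a nonempty boundary set. If the sets $\bar F$
all coincide, then $Q$ is a simplex; this covers the case
$W\subseteq\tau$. So assume that they do not.

\medskip
\noindent\emph{Case 1. There are admissible $F,F'$ and a vertex
$z\in\bar F'\sm\bar F$ such that $\bar F+z$ is a boundary set.}

Here $z\in W\sm\tau$. Sorting the families $\B$ according to whether
$z\in N_\B$, we get
$$Q=Q(\tau+z,W)\cup Q(\tau,W-z),$$
and these two subcomplexes intersect in $Q(\tau+z,W-z)$. All three
contain $\{F\}$, so they are acyclic by induction. By the Mayer-Vietoris
sequence, so is $Q$.

\medskip
\noindent\emph{Case 2. There are no such $F,F',z$.}

We derive a contradiction. Recall that all subsets of $N(y)$ are stable.
For admissible $F$ and $F'$, apply Lemma~\ref{interior}(b) to the facet
$F'$ and $\sigma=\bar F$. Since $(F')^\circ=\bar F'\sm\bar F$, it gives
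$|\bar F'\sm\bar F|\leq1$.

Choose $F,F'$ with $\bar F'\sm\bar F=\{t'\}$. The interior set $\bar
F+t'$ is not contained in $\bar F'$, so $\bar F\sm\bar F'$ is a single
vertex $t$. Put $\beta=\bar F\cap\bar F'$. Then $(y,F,F',t,t',\beta)$
meets all the conditions for a fork, except possibly the stability of
$(F\cup F')\sm\{t,t'\}$. So this set contains a facet $H$. As $N(y)$ is
stable, $y\in H$, and hence $H$ is admissible with $\bar
H\subseteq\beta$. But now $t\in\bar F\sm\bar H$, and $\bar
H+t\subseteq\bar F$ is a boundary set, which puts us in Case~1.
\end{proof}

\begin{theorem}[The heptagon is the only obstruction]\label{heptagon}
Let $\D$ be a simplicial complex with no special cycles of length $3$ or
$4$, and let $k$ be any field. Then $R/\F(\D)$ is Cohen-Macaulay if and
only if $\D$ is unmixed and does not localize to a heptagon.
\end{theorem}

\begin{proof}
The non-face complex of a heptagon is a M\"obius band, so a heptagon is
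not Cohen-Macaulay. Facets of size one and vertices in no facet do not
affect this, so both conditions are necessary.

Conversely, suppose that they hold. They pass to localizations, so by
induction on $d$ we may assume that $d\geq1$ and that $\D$ is locally
Cohen-Macaulay. Choose $y$ with $\{y\}$ stable. If $y$ lies in no facet,
then $\G(\D)$ is a cone. Otherwise, since $\D$ has no fork by
Proposition~\ref{fork-heptagon}, Lemma~\ref{acyclic} gives
$\tH^{p-1}(Q_y)=0$ for all $p\geq1$, and Proposition~\ref{duality}(a)
applies. In both cases $\tH_i(\G(\D))=0$ for $i<d-1$, so $\D$ is
Cohen-Macaulay.
\end{proof}

\begin{corollary}\label{347}
A complex with no special cycles of length $3$, $4$ or $7$ is
Cohen-Macaulay if and only if it is unmixed.
\end{corollary}

\begin{example}
For $n\geq3$, let $\D$ have facet ideal
$$(xu_1,\ldots,xu_n,\ u_1a_1,\ldots,u_na_n,\ a_1a_2\cdots a_n).$$
All its special cycles have length $5$. A minimal vertex cover either
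contains $x$ and exactly one vertex of each $\{u_i,a_i\}$, or consists
of all the $u_i$ and one $a_j$. So $\D$ is unmixed of height $n+1$, and
Corollary~\ref{347} shows that it is Cohen-Macaulay. It is not a graph,
and it fails the K\"onig property, as it has at most $n$ pairwise
disjoint facets.
\end{example}

\section{A K\"onig theorem for Cohen-Macaulay complexes}\label{konig}

We now allow special $4$-cycles, and show that for a $3$-free
Cohen-Macaulay complex only a pentagon can obstruct the K\"onig
property.

\begin{definition}[perfect matching, exact facet]
A \emph{perfect matching} of $\D$ is a set of pairwise disjoint facets
whose union contains every facet. A facet is \emph{exact} if it meets
every minimal vertex cover in exactly one vertex. A perfect matching is
exact if all its members are.
\end{definition}

\begin{lemma}\label{potential}
Let $\D$ be $3$-free and Cohen-Macaulay. Let $c(S,S')=-c(S',S)\in k$ be
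given for all adjacent bases $S,S'$. Suppose that whenever
$\G(\D/\sigma)$ is a polygon, the sum of $c$ around the corresponding
circuit of bases containing $\sigma$ is zero. Then there is a function
$f$ on the bases with $c(S,S')=f(S')-f(S)$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d\leq1$ there are at most two bases, and if
$d=2$ then $\G(\D)$ is a path or a polygon. The claim is clear in these
cases.

Let $d\geq3$. For each vertex $v$ of $\G(\D)$, induction gives a
function $f_v$ on the bases containing $v$. For an edge $\{u,v\}$ of
$\G(\D)$, Discussion~\ref{reisner}(b) shows that $f_u-f_v$ is constant
on the bases containing both vertices. These constants form a
$1$-cocycle of $\G(\D)$. Since $H^1(\G(\D))=0$, we can add constants to
the $f_v$ so that they agree on their common domains. The resulting
function $f$ works, because adjacent bases share a vertex.
\end{proof}

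\begin{theorem}[A K\"onig theorem]\label{konig-theorem}
Let $\D$ be $3$-free and Cohen-Macaulay. If $\D$ does not localize to a
pentagon, then it has an exact perfect matching.
\end{theorem}

\begin{proof}
First, two exact facets $E,E'$ with a common vertex $v$ are equal.
Indeed, $E\sm S=E'\sm S$ for any basis $S$ avoiding $v$. By exactness
this equality passes from a basis to the adjacent ones, so it holds for
all bases. Every vertex of $E\cup E'$ is avoided by some basis, so
$E=E'$.

It is therefore enough to show that each vertex $y$ of a facet lies in
an exact facet. This is clear if $\{y\}$ is a facet. Otherwise, by
induction on $d$, the complex $\D/y$ has an exact perfect matching
$E_1,\ldots,E_r$. Call a pair of adjacent bases $(S,S-y+t)$ with $y\in
S$ an \emph{exit}, and say that it has \emph{type} $i$ if $t\in E_i$.
Each exit has exactly one type, and exits exist by
Discussion~\ref{reisner}(b).

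\medskip
\noindent{\bf Claim:} \emph{All exits have the same type.}

Let $c_i$ be $1$ on the exits of type $i$, $-1$ on their reverses, and
$0$ on all other adjacent pairs. Suppose that $\G(\D/\sigma)$ is a
polygon with $n$ vertices. Its diagonals are facets of $\D/\sigma$. They
form a pentagon if $n=5$, and include a $3$-cycle if $n\geq6$. So
$n\leq4$. If $y$ is not a vertex of the polygon, then $c_i$ vanishes on
its circuit of bases. Otherwise the circuit passes through two exits, in
opposite directions. For $n=4$, both replace $y$ by the opposite vertex.
For $n=3$, they replace $y$ by the other two vertices $p$ and $q$, which
lie in the same $E_j$ because $\sigma+y+p$ and $\sigma+y+q$ are bases.
So the two exits have the same type, and Lemma~\ref{potential} gives a
function $f_i$ for $c_i$.

By Discussion~\ref{reisner}(b), $f_i$ is constant on the bases
containing $y$. For each facet $F\ni y$, it is also constant on the
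bases containing $F-y$. Every basis avoiding $y$ belongs to one of these
classes, and a basis containing the stable set $N(y)$ belongs to all of
them. So $f_i$ is constant on the bases avoiding $y$. Hence $c_i$ takes
the same value on all exits, which proves the claim.

\medskip
Say that all exits have type $1$. For a basis $S$, let $g(S)=y$ if
$y\notin S$, and let $g(S)$ be the unique vertex of $E_1\sm S$ if $y\in
S$. Suppose that $S$ and $S'$ are adjacent and both avoid a vertex $v$.
Then $g(S)=v$ if and only if $g(S')=v$. This is immediate if both or
neither contain $y$, and for an exit we have $g(S)\in S'$ and $g(S')\in
S$, so neither value is $v$. As we saw for $y$, any two bases avoiding
$v$ are joined by a chain of adjacent bases avoiding $v$. So $g$ takes
the value $v$ on all of them or on none.

Let $E$ be the image of $g$. We have shown that $E\sm S=\{g(S)\}$ for
every basis $S$. Thus $E$ is not stable, but all its proper subsets are.
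So $E$ is an exact facet, and it contains $y$.
\end{proof}

\begin{remark}\label{matching-localizes}
An exact perfect matching $F_1,\ldots,F_r$ of $\D$ induces one of
$\D/\sigma$. Choose facets $F_i'\subseteq F_i\sm\sigma$ of $\D/\sigma$.
A minimal vertex cover of $\D/\sigma$ is also one of $\D$, so it
consists of one vertex from each $F_i'$. Since every vertex of a facet
lies in a minimal vertex cover, the $F_i'$ form an exact perfect
matching. In particular $\D$ does not localize to a pentagon.
\end{remark}

\section{Weakly grafted complexes}\label{weak}

\begin{definition}[crossing, weak grafting]
Let $F_1,\ldots,F_r$ be a perfect matching of $\D$. Two facets $G,G'$
\emph{cross at $i$} if neither of $G\cap F_i$ and $G'\cap F_i$ contains
the other. Let $G*G'$ be obtained from $G\cup G'$ by removing, for each
$i$ at which they cross, the vertices of $F_i$ that lie in only one of
$G$ and $G'$.

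We call $\D$ \emph{weakly grafted} if it has a perfect matching such
that $G*G'$ contains a facet for all facets $G,G'$. It is \emph{grafted}
if it has a perfect matching such that no two facets cross.
\end{definition}

\begin{remark}
The second notion agrees with Definition~7.1 of~\cite{Fa}. One direction
is Remark~7.2 there. Conversely, if no two facets cross, then the $F_i$
are leaves, the other facets have no free vertex, and all this persists
when a facet outside the matching is removed.

For a triangle-free graph, weak grafting says the following. If
$\{p,q\}$ is in the matching and $\{a,p\}$ and $\{q,b\}$ are other
edges, then $\{a,b\}$ is an edge that is not in the matching. This is
the condition in the criteria of~\cite{HH,CCR}.
\end{remark}

\begin{discussion}\label{tor}
As in~\cite{Fa,HH,HHM}, we test Cohen-Macaulayness with differences of
variables. Let $F_1,\ldots,F_r$ be a perfect matching and $I=\F(\D)$. We
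may assume that $V=F_1\cup\dots\cup F_r$. Grade $R$ by $\mathbb{Z}^r$,
so that a set $X\subseteq V$, viewed as a monomial, has $\deg X=(|X\cap
F_1|,\ldots,|X\cap F_r|)$. The \emph{support} of $X$ is the set of all
$i$ with $X\cap F_i\neq\emptyset$.

Let $J$ be generated by the differences $p-q$ with $p$ and $q$ in the
same $F_i$. A $\mathbb{Z}^r$-homogeneous polynomial lies in $J$ exactly
when its coefficients add up to zero. The ideal $J$ is generated by a
sequence $\theta$ of $|V|-r$ independent linear forms, and the first
Koszul homology of $\theta$ on $R/I$ is
$\mathrm{Tor}_1^R(R/I,R/J)=(I\cap J)/IJ$. So $\theta$ is regular on
$R/I$ if and only if $I\cap J=IJ$. Moreover $R/(I+J)$ has finite length.
It follows that
$$I\cap J=IJ\iff\mbox{$\D$ is Cohen-Macaulay and $I$ has height $r$.}$$
For an unmixed complex, $I$ has height $r$ exactly when the matching is
exact.
\end{discussion}

We check the equality $I\cap J=IJ$ one degree at a time, by connecting
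the generators to each other. A connectivity test of this kind is used
in~\cite{AFL} for polarizations of powers of the maximal ideal.

\begin{theorem}[Weak grafting and Cohen-Macaulayness]\label{weak-theorem}
A $3$-free complex $\D$ is weakly grafted if and only if it is
Cohen-Macaulay and does not localize to a pentagon.
\end{theorem}

\begin{proof}
By Lemma~\ref{short}(a),
\begin{equation}\label{cross}
\mbox{two facets that cross at $i$ can meet only inside $F_i$.}
\end{equation}

Suppose that $\D$ is weakly grafted. By Discussion~\ref{tor} and
Remark~\ref{matching-localizes}, it suffices to show that any two
monomials $w,w'\in I$ of the same degree $\mu$ are congruent modulo
$IJ$. Let $G$ and $G'$ be facets dividing $w$ and $w'$. The claim is
clear if $G=G'$. If $G$ and $G'$ do not cross, then $\deg(G\cup
G')\leq\mu$. So some monomial of degree $\mu$ is divisible by both, and
it is congruent to $w$ and to $w'$.

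If $G$ and $G'$ cross, take a facet $H\subseteq G*G'$. At an index $i$
where they cross, $H\cap F_i\subseteq G\cap G'$. At any other index $i$,
one of $G\cap F_i$ and $G'\cap F_i$ is empty by~(\ref{cross}), and
$H\cap F_i$ lies in the other. So $\deg H\leq\mu$, and $H$ crosses
neither $G$ nor $G'$. By the previous case, $w$ and $w'$ are both
congruent to any monomial of degree $\mu$ divisible by $H$.

Conversely, suppose that $\D$ is Cohen-Macaulay and does not localize to
a pentagon. By Theorem~\ref{konig-theorem} it has an exact perfect
matching. The following two claims, about arbitrary $3$-free
Cohen-Macaulay complexes with an exact perfect matching, show that no
set $G*G'$ is stable.

\medskip
\noindent{\bf Claim 1:} \emph{Let $\Lambda$ be the set of indices at
which $G$ and $G'$ cross, and suppose that $\tau=G*G'$ is stable. Then
$G\sm\tau$ and $G'\sm\tau$ are disjoint facets of $\D/\tau$, both with
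support $\Lambda$ for the matching of
Remark~\ref{matching-localizes}.}

By symmetry, we need only show that $G$ is the only facet inside
$G\cup\tau$. Let $H$ be another one. It contains a vertex $b\in\tau\sm
G$, which lies in $G'$ but in no $F_i$ with $i\in\Lambda$. It also
contains a vertex $p\notin\tau$, so $p\in(G\sm G')\cap F_i$ for some
$i\in\Lambda$. As $H$ avoids the nonempty set $(G'\sm G)\cap F_i$, the
facets $H$ and $G'$ cross at $i$. Both contain $b$, contrary
to~(\ref{cross}).

\medskip
\noindent{\bf Claim 2:} \emph{No two disjoint facets have the same
support.}

Among all such complexes, choose disjoint facets $G,G'$ with a common
support $\Lambda$ of least size. Subject to this, let the componentwise
maximum $\mu=\max(\deg G,\deg G')$ have least sum. Note that
$\mu_i<|F_i|$ for all $i$. So a facet of degree at most $\mu$ lies in no
single $F_i$, and its support has at least two elements.

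Call a facet $E$ \emph{far} if $E\cap G'=\emptyset$ and $\deg
E\leq\mu$. Such a facet crosses $G'$ exactly at the indices in its
support, so $E*G'$ is a proper subset of $G'$ and is stable. By Claim~1
and our choices, $E$ has support $\Lambda$ and $\max(\deg E,\deg
G')=\mu$.

Let $E$ be far, and let $H$ be a facet with $\deg(E\cup H)\leq\mu$. We
show that $H$ is far. Suppose instead that $H$ meets $G'$ inside some
$F_i$. By~(\ref{cross}), they do not cross at any other index $l$ in the
support of $H$, so they also meet inside $F_l$. There is at least one
such $l$, so they do not cross at $i$ either. Now let $j$ be any index
in the support of $H$. Since $H\cap G'\cap F_j\neq\emptyset$, we have
$|E\cap F_j|<\mu_j$, and hence $|G'\cap F_j|=\mu_j$. As $E\cap F_j$ is
nonempty and disjoint from $G'$, the facet $H$ cannot contain $G'\cap
F_j$. So $H\cap F_j$ is a proper subset of $G'\cap F_j$. This makes $H$
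a proper subset of $G'$, which is impossible.

Consequently, the facets dividing a monomial of degree $\mu$ are either
all far or all not far. Define a linear form $\lambda$ on $I_\mu$ that
is $1$ on the monomials divisible by a far facet and $0$ on the other
monomials. The space $(IJ)_\mu$ is spanned by differences $pw-qw$ with
$w\in I$ a monomial. The two terms are divisible by a common facet, so
$\lambda$ vanishes on $(IJ)_\mu$. But if $w$ and $w'$ are monomials of
degree $\mu$ divisible by $G$ and $G'$ respectively, then $w-w'\in I\cap
J$ and $\lambda(w-w')=1$. This contradicts Discussion~\ref{tor}.
\end{proof}

A complex with no special cycles of odd length is known as a
\emph{balanced} hypergraph.

\begin{corollary}\label{balanced}
Let $\D$ have no special cycles of length $3$ or $5$; for instance, let
$\D$ be balanced. Then, over any field, $\D$ is Cohen-Macaulay if and
only if it is weakly grafted.
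\end{corollary}

\begin{example}
The complex with facet ideal
$$(x_1y_1,\ x_2y_2,\ aa',\ bb',\ x_1x_2a,\ y_1y_2b,\ ab)$$
is balanced, and the first four facets form a perfect matching. The only
crossing pair is $G=\{x_1,x_2,a\}$, $G'=\{y_1,y_2,b\}$, and
$G*G'=\{a,b\}$. So the complex is Cohen-Macaulay. It has a special
$4$-cycle through two facets of the matching, which cannot happen in a
Cohen-Macaulay bipartite graph.
\end{example}

\begin{corollary}\label{345}
A complex with no special cycles of length $3$, $4$ or $5$ is
Cohen-Macaulay if and only if it is grafted.
\end{corollary}

\begin{proof}
By Corollary~\ref{balanced}, it suffices to show that no two facets of a
$\{3,4\}$-free weakly grafted complex cross; compare Theorem~2.12
of~\cite{MRV}. Suppose that $G$ and $G'$ cross at $i$, and let
$H\subseteq G*G'$ be a facet. Then $H\cap F_i\subseteq G\cap G'$, so
$H\not\subseteq F_i$, and we may assume that $H$ meets $G\sm F_i$. By
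Lemma~\ref{short}(b), $H\cap G'\subseteq F_i$. Hence $H$ is a proper
subset of $G$, a contradiction.
\end{proof}

\section{The cycles that must be excluded}\label{sharp}

Our two criteria do not cover a $3$-free complex that has a special
$4$-cycle and also localizes to a pentagon. In particular we do not
classify all triangle-free Cohen-Macaulay graphs, as asked in
Question~7.2 of~\cite{HLMP}. The criteria do determine exactly which
cycle lengths matter in each part of Faridi's theorem, as the following
examples show.

\begin{example}\label{notCM}
The $4$-cycle and the $7$-cycle are unmixed graphs that are not
Cohen-Macaulay: their non-face complexes are two disjoint edges and a
M\"obius band.

For length $3$, take the facets $\{i,i+1,i+2\}$ with $i\in\mathbb{Z}/5$.
The bases are the five sets $\{i,i+1,i+3\}$, and they also form a
M\"obius band. So this complex is unmixed and not Cohen-Macaulay. It has
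no special $5$-cycle, since each facet has three vertices. It has no
special $4$-cycle, since the omitted vertex would have to lie in four
facets. So all its special cycles have length $3$.
\end{example}

\begin{example}\label{notgrafted}
The $3$-cycle and the $5$-cycle are Cohen-Macaulay, as their non-face
complexes are three points and a pentagon. They have no perfect
matching, so they are not grafted.

The graph with edges $\{x_i,y_j\}$, $1\leq i\leq j\leq3$, has a single
cycle, which has length $4$. Its only perfect matching consists of the
edges $\{x_i,y_i\}$. The edges $G=\{x_1,y_2\}$ and $G'=\{x_2,y_3\}$ are
the only ones that cross, and $G*G'=\{x_1,y_3\}$ is an edge. So this
graph is Cohen-Macaulay but not grafted.
\end{example}

\begin{theorem}[The optimal extension of Faridi's theorem]\label{optimal}
Let $L$ be a set of integers that are at least $3$, and let $k$ be any
field.
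\begin{enumerate}
\item[(a)] Being unmixed and being Cohen-Macaulay are equivalent for all
$L$-free complexes if and only if $\{3,4,7\}\subseteq L$.
\item[(b)] Being Cohen-Macaulay and being grafted are equivalent for all
$L$-free complexes if and only if $\{3,4,5\}\subseteq L$.
\item[(c)] Being unmixed and being grafted are equivalent for all
$L$-free complexes if and only if $\{3,4,5,7\}\subseteq L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in (a) and (b) are sufficient by Corollaries~\ref{347}
and~\ref{345}. Each complex in Examples~\ref{notCM}
and~\ref{notgrafted} has special cycles of only one length, so it is
$L$-free whenever that length is missing from $L$. Hence the conditions
are necessary. Finally, grafted complexes are Cohen-Macaulay
(\cite{Fa}, Theorem~8.2) and Cohen-Macaulay complexes are unmixed, so
the equivalence in (c) holds exactly when those in (a) and (b) both
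hold.
\end{proof}

\end{document}
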